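\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\makeatletter
\@addtoreset{claim}{section}
\makeatother
\numberwithin{equation}{section}

\begin{document}

\title{Composite knots with prime diagrams of minimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Cromwell's conjecture that a diagram is visually prime whenever Seifert's algorithm gives a surface of minimal genus. The conjecture fails for every composite knot that has such a diagram. We also construct infinitely many counterexamples, including fibered ones, that no flype, pass move or Reidemeister move can change without adding crossings. The proofs use surgery along cutting arcs of the Seifert state.
\end{abstract}

\maketitle

\section{Introduction}
Menasco \cite{M} proved that a prime alternating diagram represents a prime link, and Cromwell \cite{C2} proved the same for closed positive braids. In both cases the diagram has \emph{minimal genus}, meaning that Seifert's algorithm gives a Seifert surface of minimal genus. In 1993, Cromwell conjectured that every minimal genus diagram is \emph{visually prime}: if it represents a composite link, then the diagram itself is composite. We follow the statement of the conjecture in \cite{FLO2}.

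In this paper, we show that the conjecture is false, and that it stays false for diagrams which cannot be simplified by the usual moves. Call a diagram \emph{rigid} if no flype, pass move or Reidemeister move changes it without increasing the number of crossings. These terms are made precise in Section \ref{definitions}.

We prove two theorems.

\begin{theorem}\label{every}
Every nontrivial knot that has a minimal genus diagram has a prime minimal genus diagram.
\end{theorem}

\begin{theorem}\label{rigid}
Infinitely many composite knots have a minimal genus diagram that is both prime and rigid. The knots can be chosen to be fibered. Alternatively, they can be chosen to be sums of two positive knots, with special diagrams.
\end{theorem}

Theorem \ref{every} is elementary, and already gives a counterexample with eight crossings for the granny knot. Its diagrams admit a Reidemeister II move, so one might hope to save the conjecture by simplifying the diagram first. Theorem \ref{rigid} rules this out. Our diagrams do not realize the crossing number, and we make no claim about diagrams that do.

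Cromwell's conjecture was proved for positive diagrams by Ozawa \cite{O}. Feller, Lewark and Orbegozo Rodriguez proved it for homogeneous braids \cite{FLO1}, and then for alternative diagrams \cite{FLO2}. The last result contains all the earlier ones, and \cite{FLO2} proposes its methods as an approach to the general conjecture.

Our method has parallels with Kim's classification of diagrams of low Turaev genus \cite{K}. Kim performs surgery along \emph{cutting arcs}, whose ends lie on a single circle of each of the two extreme states. The surgery splits these circles, so its effect on the genus is known. He then rebuilds prime diagrams from composite ones by surgery along an arc that crosses the composite circles. We adapt his cutting arcs to the Seifert state, and the proof of Theorem \ref{every} is an analogue of his second step. Two further ideas are borrowed. Weaving a strand along a Seifert circle at no cost in genus is how Hirasawa \cite{H} makes a diagram special. The two layers of our diagrams are knotoid diagrams in the sense of Turaev \cite{T}.

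\section{Genus of a diagram}\label{genus}
All diagrams are connected and lie on $S^2$. Let $c(D)$ be the number of crossings of $D$. For a Kauffman state $s$ with $|s|$ circles, put
\begin{equation}
b(D,s)=c(D)-|s|+1.
\end{equation}
The \emph{state graph} has a vertex for each circle and an edge for each crossing. A state is the Seifert state of some orientation exactly when its state graph is bipartite. For the Seifert state we write $b(D)$, and call the state graph the \emph{Seifert graph}. If $D$ is a knot diagram, Seifert's algorithm gives a surface of genus $g(D)=b(D)/2$.

A diagram is \emph{special} if every Seifert circle bounds a face. It is \emph{homogeneous} if, in each block of its Seifert graph, all crossings have the same sign. We use the following known results.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Knot genus is additive under connected sum \cite{Sch}.
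\item Homogeneous diagrams, and in particular positive diagrams, have minimal genus \cite{C1}.
\item Suppose that the Seifert graph of a homogeneous diagram becomes a tree when parallel edges are identified. Then the link is fibered, because its surface is a Murasugi sum of fibers of $(2,m)$-torus links \cite{St,C1}. A connected sum of fibered knots is fibered.
\end{enumerate}

We describe diagrams by Tait graphs. Given a connected signed plane graph $G$, replace each vertex by a disc and each edge by a half-twisted band, whose handedness is given by the sign. The boundary is a diagram $D(G)$. Its faces correspond to the vertices and faces of $G$, and its edges correspond to the corners of $G$. An edge of $D(G)$ is non-alternating exactly when the two edges of $G$ at that corner have opposite signs. If $G$ is bipartite, the vertex discs are bounded by the Seifert circles of an orientation. We choose our convention so that positive edges then give positive crossings.

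\section{Definitions}\label{definitions}
A \emph{composite circle} of $D$ is a circle that meets $D$ transversely in two points and has crossings on both sides. The diagram is \emph{prime} if it has no composite circle. If $G$ has at least two edges, then $D(G)$ is prime exactly when $G$ has no loop and no cut vertex. In that case the four faces at each crossing are distinct, and two faces share at most one edge.

Let $s$ be a state of $D$. A \emph{cutting arc} for $s$ is a simple arc $\delta$ in a face of $D$ with both endpoints on one circle of $s$. \emph{Surgery} along $\delta$ deletes a neighborhood of $\partial\delta$ from $D$ and adds two parallel copies of $\delta$. As in \cite{K}, the short arc joining the midpoints of the two copies is the \emph{attaching edge}. By \emph{twisted surgery of length $j$}, we mean surgery along $\delta$ followed by the addition of a band with $j\geq1$ half twists, of any signs, along the attaching edge. We extend $s$ by the smoothings that cut across this band.

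\begin{lemma}\label{surgery}
Twisted surgery along a cutting arc does not change $b(D,s)$. Suppose that $s$ is the Seifert state, $j=2$, and the two half twists have opposite signs. Then the oriented link is unchanged, and the new state is again the Seifert state.
\end{lemma}

\begin{proof}
The arc $\delta$ lies on one side of its state circle, so surgery divides that circle in two. The band adds $j$ crossings and $j-1$ small state circles. Hence $c(D)$ and $|s|$ both increase by $j$. In the second situation, the two strands at the ends of $\delta$ are antiparallel, and the operation is the Reidemeister II move that pushes one across the other along $\delta$.
\end{proof}

A \emph{pass} is an arc of $D$ that goes over at all of its crossings, or under at all of them. A \emph{pass move} replaces it by another simple arc with the same endpoints, again going over, or under, everything it meets. Reidemeister II and III moves are pass moves.

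A \emph{flype circle} runs through one crossing $x$, from a corner to the opposite corner, and meets $D$ in two further points. A \emph{flype} turns over the tangle on one side of this circle and moves $x$ to the other end of that tangle. The flype circle is \emph{trivial} if one of its sides contains either no crossing, or just one crossing, which forms an alternating bigon with $x$. A flype along a trivial circle returns $D$, possibly with the sphere turned over.

We call a prime diagram $D$ \emph{rigid} if the following hold:
\begin{enumerate}
\item $D$ has no monogon;
\item every flype circle of $D$ is trivial;
\item in every pass move that does not increase $c(D)$, the new arc is isotopic to the old one.
\end{enumerate}
In particular, every Reidemeister move that can be applied to a rigid diagram adds crossings.

\section{Prime diagrams of composite knots}

\begin{proof}[Proof of Theorem \ref{every}]
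Let $D$ be a minimal genus diagram of $K$. Cut it along composite circles until it is a connected sum of prime diagrams $D_1,\dots,D_r$. The Seifert circle through a composite circle meets it in both points, so $g(D)=\sum g(D_i)$. The $D_i$ of genus zero represent the unknot, and we discard them. By induction, it is enough to prove the following.

\begin{claim}
Let $D_1$ and $D_2$ be prime diagrams of positive genus, representing oriented knots $K_1$ and $K_2$. Then $K_1\#K_2$ has a prime diagram of genus $g(D_1)+g(D_2)$.
\end{claim}

An innermost Seifert circle of $D_i$ bounds a face $f_i$. This face has at least two edges, since $D_i$ is prime and has more than one crossing. After turning $D_2$ over if necessary, we can form the oriented connected sum along an edge of $f_1$ and an edge of $f_2$, so that $f_1$ and $f_2$ merge into one face $f$. The boundary of $f$ is a Seifert circle. Let $G_i$ be the Tait graph of $D_i$ that has $f_i$ as a vertex. The Tait graph of the sum is the union of $G_1$ and $G_2$ at the vertex $f$.

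Choose an arc $\delta$ in $f$ from an edge of $D_1$ to an edge of $D_2$, avoiding the edges used in the sum. It is a cutting arc that crosses the composite circle. Perform twisted surgery of length two along $\delta$, with opposite signs. By Lemma \ref{surgery}, the result is a diagram of $K_1\#K_2$ of genus $g(D_1)+g(D_2)$.

In the new Tait graph, $f$ is replaced by a path $f',m,f''$. By the choice of $\delta$, each of $f'$ and $f''$ is adjacent to both of the connected graphs $G_1-f$ and $G_2-f$. So none of $f',m,f''$ is a cut vertex. If another vertex $x$ is deleted, every remaining vertex can still be joined to the path, because $x$ is not a cut vertex of its $G_i$. Hence the new diagram is prime.
\end{proof}

For example, let $D_1$ and $D_2$ be the standard diagram of the positive trefoil. We get a diagram of the granny knot with eight crossings and five Seifert circles, so its genus is two. Its Tait graph is $K_{2,3}$ with two edges doubled.

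\section{Layered diagrams}
We now use many parallel cutting arcs at once. Let $G$ be a connected signed plane graph containing a path $v_0,\dots,v_n$ on the horizontal axis, which we call the \emph{chain}. The edge $e_i=v_{i-1}v_i$ is positive for odd $i$ and negative for even $i$.

A \emph{piece} is a component of $G-\{v_0,\dots,v_n\}$, together with the edges joining it to the chain. The chain vertices that it meets are its \emph{terminals}. We say that $G$ is \emph{layered} if every edge outside the chain belongs to a piece, each piece lies above or below the axis, and the terminals of each piece have indices of one parity.

The diagram of the chain alone consists of two strands $\sigma$ and $\tau$, which run from the leftmost point $p$ to the rightmost point $q$ and cross $n$ times. Let $\sigma$ be the strand that lies above the even vertices and below the odd ones. Each piece is attached to only one strand. It is a \emph{$\sigma$-piece} if it lies above the axis with even terminals, or below the axis with odd terminals. Otherwise it is a \emph{$\tau$-piece}.

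Let $D_\sigma$ be the diagram formed by $\sigma$, the $\sigma$-pieces, and an arc from $p$ to $q$ in the unbounded face. Define $D_\tau$ in the same way, and let $L_\sigma$ and $L_\tau$ be the corresponding links.

\begin{lemma}\label{layers}
Let $G$ be layered. Then $D=D(G)$ represents a connected sum $L_\sigma\#L_\tau$. If $D$ is oriented so that each $v_i$ is bounded by a Seifert circle, then
\[
b(D)=b(D_\sigma)+b(D_\tau).
\]
\end{lemma}

\begin{proof}
The points $p$ and $q$ divide $D$ into two parts, namely $\sigma$ with its pieces and $\tau$ with its pieces. These parts cross each other only at $e_1,\dots,e_n$. Since the signs along the chain alternate, the same strand is on top at all of these crossings. So we can lift one part and lower the other, and they are then separated by a sphere that meets the link only at $p$ and $q$. Closing each part by an arc of this sphere that projects into the unbounded face gives $L_\sigma$ and $L_\tau$.

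For a piece $P$, let $\beta(P)$ be its number of crossings minus the number of Seifert circles lying inside it. Contract the chain to one vertex. We get a diagram with a state consisting of one circle $C$ and the circles inside the pieces. The diagram $D$, with its Seifert state, is recovered by twisted surgeries of length one along $n$ parallel cutting arcs of $C$. By Lemma \ref{surgery}, $b(D)=\sum_P\beta(P)$.

The Seifert circles of $D_\sigma$ are the closure of $\sigma$ and the circles inside the $\sigma$-pieces. Hence $b(D_\sigma)$ is the sum of $\beta(P)$ over the $\sigma$-pieces, and likewise for $\tau$.
\end{proof}

\section{Rigid counterexamples}
We first give a test for condition (3) in the definition of a rigid diagram. Let $R$ be the dual graph of $D=D(G)$. Its nodes are the vertices and faces of $G$, and its edges are the corners of $G$.

Consider a pass with crossings $x_1,\dots,x_k$. It runs along $k+1$ edges of $D$, and we let $F_0,\dots,F_k$ be the pairs of faces of $D$ adjacent to these edges, in order. A \emph{shortcut} is a path in $R$ from a node of $F_i$ to a node of $F_j$, where $j-i\geq2$, that has length at most $j-i$ and has no intermediate node in any $F_t$. Paths of length zero are allowed.

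\begin{lemma}\label{shortcut}
Let $D$ be a prime diagram with at least two crossings. If no maximal pass of $D$ has a shortcut, then $D$ satisfies condition \textup{(3)}.
\end{lemma}

\begin{proof}
Delete a maximal pass with $k$ crossings. Each pair $F_t$ merges into one face, and these $k+1$ faces are distinct. Consider a pass move on all or part of this pass that does not increase $c(D)$. It gives a walk from $F_0$ to $F_k$ that crosses the remaining diagram at most $k$ times.

Cut the walk at each visit to some $F_t$. A portion from $F_i$ to $F_j$ has at least $|j-i|$ steps. It has more unless $|j-i|=1$, because there is no shortcut. So the walk is $F_0,F_1,\dots,F_k$, with one step each time, and the new pass has no other crossings. Two faces of $D$ share at most one edge, so the step from $F_{t-1}$ to $F_t$ crosses the other strand at $x_t$. Thus the new arc is isotopic to the old one.
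\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $d\geq10$. A \emph{ring with $k$ terminals} is the following plane graph. Take $d$ concentric cycles of length $40k$, with vertices at the positions $0,1,\dots,40k-1$. Join the vertices at equal positions on consecutive cycles by spokes. For $0\leq j<k$, join the $j$-th terminal, placed outside, to the vertices of the outer cycle at the positions
\[
40j,\ 40j+2,\ \dots,\ 40j+20.
\]
All of these edges are positive.

Take a chain $v_0,\dots,v_{29}$. Below the axis, attach seven rings with the following terminals:
\[
\begin{array}{ll}
\sigma\text{-pieces:}&\{1,3,5,29\},\ \{7,17,27\},\ \{9,11,13,15\},\ \{19,21,23,25\},\\[2pt]
\tau\text{-pieces:}&\{6,28\},\ \{8,16\},\ \{18,26\}.
\end{array}
\]
These sets are non-crossing, so the rings can be drawn disjointly. Above the axis, attach their images under the half turn $i\mapsto29-i$. The result is a layered graph $G_0$. Every chain vertex is a terminal of a $\sigma$-piece, and the terminals of the $\tau$-pieces are
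\begin{equation}\label{stops}
1,\ 3,\ 6,\ 8,\ 11,\ 13,\ 16,\ 18,\ 21,\ 23,\ 26,\ 28.
\end{equation}

\begin{claim}\label{knot}
By replacing some crossings of the pieces by twists of two crossings, we obtain from $D(G_0)$ a minimal genus diagram $D=D(G)$ of a composite knot. We can arrange either that the knot is fibered, or that $D$ is special and the two summands are positive.
\end{claim}

We use one of two orientations. The graph $G_0$ is bipartite, so there is an orientation whose Seifert circles bound the vertex discs. Then $D(G_0)$ is special, and $D_\sigma$ and $D_\tau$ are positive.

For the second orientation, take the opposite smoothing at every edge of the concentric cycles. Each cycle now gives two concentric state circles, joined by the crossings of that cycle. The state graph is bipartite, since the terminals of each piece have the same parity, so this is also a Seifert state. After parallel edges are identified, the Seifert graph of $D_\sigma$ consists of one path for each piece, all starting at one vertex. Parallel edges have the same crossing sign. So $D_\sigma$ is homogeneous and $L_\sigma$ is fibered, and the same holds for $\tau$.

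Fix one of the two orientations. If the link has more than one component, then so does $L_\sigma$ or $L_\tau$. Its diagram is connected, so some crossing of a piece involves two different components. Replace that crossing by a twist of two crossings that are parallel in the Seifert graph. In the Tait graph this doubles or subdivides a positive edge. It merges the two components and preserves the properties just listed. Repeat until we have a knot $K$. No crossing is treated twice, because both crossings of a new twist belong to a single component.

By Lemma \ref{layers}, $K=L_\sigma\#L_\tau$. By results (i) and (ii) of Section \ref{genus},
\[
g(D)=g(D_\sigma)+g(D_\tau)=g(L_\sigma)+g(L_\tau)=g(K).
\]
Both $g(D_\sigma)$ and $g(D_\tau)$ are positive and tend to infinity with $d$. So $K$ is composite, and we obtain infinitely many knots. This proves Claim \ref{knot}.

\begin{claim}\label{prime}
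$D$ is prime.
\end{claim}

Each piece stays connected when one vertex is deleted, and has at least two terminals. If an interior vertex of the chain is deleted, the two remaining parts of the chain are joined by the piece $\{1,3,5,29\}$ or by the piece $\{0,24,26,28\}$. So $G$ has no cut vertex, and it has no loop. This proves Claim \ref{prime}. In particular, $D$ has no monogon.

\medskip
Call a face of $G$ \emph{large} if it is not a bounded face of a single piece. We name a large face by the chain vertices on its boundary. The unbounded face is $\{0,1,28,29\}$, and the other large faces are as follows.
\[
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\text{below the axis}}&\multicolumn{2}{c}{\text{above the axis}}\\ \hline
\{1,2,3\}&\{5,6,28,29\}&\{26,27,28\}&\{0,1,23,24\}\\
\{3,4,5\}&\{6,7,27,28\}&\{24,25,26\}&\{1,2,22,23\}\\
\{9,10,11\}&\{7,8,16,17\}&\{18,19,20\}&\{12,13,21,22\}\\
\{11,12,13\}&\{8,9,15,16\}&\{16,17,18\}&\{13,14,20,21\}\\
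\{13,14,15\}&\{17,18,26,27\}&\{14,15,16\}&\{2,3,11,12\}\\
\{19,20,21\}&\{18,19,25,26\}&\{8,9,10\}&\{3,4,10,11\}\\
\{21,22,23\}&&\{6,7,8\}&\\
\{23,24,25\}&&\{4,5,6\}&
\end{array}
\]
The list shows two things.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Two large faces share at most two chain vertices. If they share two, then they are the two sides of a chain edge, or the two sides of a $\tau$-piece, and the shared vertices are its ends.
\item Two consecutive chain vertices lie on exactly two common large faces. Two chain vertices $v_{t-1}$ and $v_{t+1}$ lie on at most one.
\end{enumerate}
Also, a vertex outside the chain lies on at most one large face, and a face that is not large contains at most one chain vertex.

\begin{claim}\label{flype}
Every flype circle of $D$ is trivial.
\end{claim}

First consider $G_0$. We check that the two ends of each edge lie on only two common faces, and that the two faces of each edge have only two common vertices. For chain edges this follows from (a) and (b). For the other edges it holds because any two faces of a ring, including its unbounded face, meet in at most one vertex or one edge. In other words, a face of $D(G_0)$ that is adjacent to two opposite corners of a crossing is itself a corner of that crossing. In particular, no two crossings have the same pair of opposite corners.

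Now let a flype circle of $D$ pass through a crossing $x$, through opposite corners $\alpha$ and $\alpha'$ of $x$, and through a third face $\gamma$. If $\gamma$ is a corner of $x$, then one side of the circle is empty, since $D$ is prime. This is the case whenever one of the three faces is the bigon of a new twist. Indeed, if $\alpha$ or $\alpha'$ is such a bigon, then both of its neighbors are corners of $x$. If $\gamma$ is such a bigon, then $\alpha$ and $\alpha'$ are its neighbors, so $x$ belongs to that twist.

Otherwise the three faces are faces of $D(G_0)$, and $\gamma$ is a corner of the crossing of $D(G_0)$ from which $x$ comes. The circle then cuts off at most the other crossing of a twist. This proves Claim \ref{flype}.

\medskip
It remains to examine the passes. The \emph{inner nodes} of a piece are its bounded faces and its vertices outside the chain. Its \emph{boundary nodes} are its $k$ terminals and the $k$ large faces between them. The boundary nodes correspond, in cyclic order, to $2k$ intervals of length $20$ that fill the circle of positions. A vertex that subdivides an edge is given the position of the midpoint.

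\begin{claim}\label{thick}
Let a path in $R$ of length at most $5$ have all its intermediate nodes among the inner nodes of a piece $P$.
\begin{enumerate}
\item If it has an intermediate node and joins two distinct boundary nodes of $P$, then these are adjacent in $R$.
\item Suppose it starts at a vertex of the outer cycle where the intervals of two boundary nodes meet, or at a bounded face of $P$ containing that vertex. Then it does not reach any other boundary node. It also does not reach another such vertex, or a bounded face of $P$ containing one.
\end{enumerate}
\end{claim}

The path cannot reach the central face of the ring, because $d\geq10$. Every other bounded face of $P$ spans an interval of positions of length at most $2$, and the path contains at most three such faces. So the positions of its inner nodes lie in an interval of length at most $6$. Both statements follow, which proves Claim \ref{thick}.

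\begin{claim}\label{pass}
No maximal pass of $D$ has a shortcut.
\end{claim}

All edges of the pieces are positive, and so are $e_1$ and $e_{29}$. Hence every non-alternating edge of $D$ is a corner at one of $v_1,\dots,v_{28}$, next to a negative chain edge. So a maximal pass with at least two crossings runs along $\sigma$ or $\tau$ through $e_{i+1},\dots,e_j$, and possibly through one crossing of a piece at each end. Along $\sigma$ we have $j=i+1$. Along $\tau$, the indices $i$ and $j$ are consecutive terms of \eqref{stops}, so $j-i$ is $2$ or $3$. Thus the pass has at most five crossings, and a shortcut has length at most $5$.

We index the pairs of faces by chain vertices. For $i\leq t\leq j$, the pair along the pass at $v_t$ is $F_t=\{v_t,f_t\}$, where $f_t$ is a large face. If the pass continues into a piece at $v_i$, there is a further pair $F_{i-1}$, made of inner nodes as in Claim \ref{thick}(2). A path from $F_{i-1}$ of length at most $5$ meets no other pair before it reaches $v_i$ or $f_i$. So no shortcut ends in $F_{i-1}$, and the same holds at the other end of the pass. This settles the passes along $\sigma$.

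A shortcut for a pass along $\tau$ therefore joins two of $F_i,\dots,F_j$. By Claim \ref{thick}(1), each of its excursions into a piece can be replaced by a single edge of $R$. So we may assume that it uses only chain vertices and large faces. There are two cases.

\smallskip
\noindent\emph{Case 1. The shortcut joins $F_{t-1}$ to $F_{t+1}$.}
The vertex $v_t$ is not a terminal of a $\tau$-piece, and $f_{t-1}$ and $f_{t+1}$ are the two faces beside the $\sigma$-piece at $v_t$. They are distinct and lie on the same side of the axis, so by (a) their only common chain vertex is $v_t$. By (b), the only face common to $v_{t-1}$ and $v_{t+1}$ is $f_t$. Hence every path of length at most $2$ from $F_{t-1}$ to $F_{t+1}$ passes through $F_t$, and there is no such shortcut.

\smallskip
\noindent\emph{Case 2. The shortcut joins $F_i$ to $F_j$, with $j=i+3$.}
Such a path has length at most $3$. So either $f_i$ and $f_j$ share a chain vertex, or a large face at $v_i$ other than $f_i,f_{i+1}$ shares a chain vertex with $f_j$, or a large face at $v_j$ other than $f_{j-1},f_j$ shares one with $f_i$. Up to the half turn, there are three passes to check.
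\[
\begin{array}{c|c|c|c|c}
(i,j)&f_i&\text{other faces at }v_i&f_j&\text{other faces at }v_j\\ \hline
(3,6)&\{3,4,10,11\}&\{1,2,3\}&\{5,6,28,29\}&\{6,7,8\}\\
&&\{2,3,11,12\}&&\{6,7,27,28\}\\ \hline
(8,11)&\{8,9,15,16\}&\{6,7,8\}&\{3,4,10,11\}&\{11,12,13\}\\
&&\{7,8,16,17\}&&\{2,3,11,12\}\\ \hline
(13,16)&\{13,14,20,21\}&\{11,12,13\}&\{8,9,15,16\}&\{16,17,18\}\\
&&\{12,13,21,22\}&&\{7,8,16,17\}
\end{array}
\]
In each row, $f_j$ is disjoint from $f_i$ and from the other faces at $v_i$, and $f_i$ is disjoint from the other faces at $v_j$. So there is no such shortcut, which proves Claim \ref{pass}.

\medskip
By Claims \ref{prime}, \ref{flype} and \ref{pass} and Lemma \ref{shortcut}, the diagram $D$ is prime and rigid. By Claim \ref{knot}, it is a minimal genus diagram of a composite knot of the required kind.
\end{proof}

\end{document}
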